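\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\intr}{\int_{\Rd}}
\newcommand{\intQ}{\int_{Q}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\Bk}{\mathcal{B}}
\newcommand{\Gk}{\mathcal{G}}
\newcommand{\Dk}{\mathcal{D}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Lloc}{L^1_{\rm loc}}
\newcommand{\li}{L^\infty((0,T);L^1_{P_1})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esslim}{ess\,lim}

\begin{document}

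\title[A short proof of a nonlocal Widder theorem]{A short proof of the Widder theorem for nonlocal heat equations with L\'evy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alvez, Quir\'os, Soria and Vondra\v{c}ek proved that, for L\'evy kernels with mixed polynomial growth, a nonnegative solution of the nonlocal heat equation has an initial trace and equals the convolution of this trace with the heat kernel. We give a short, self-contained proof. The representation comes from two truncations of the solution of the backward equation and requires no heat kernel estimates, so it holds for every symmetric L\'evy operator, whether nonlocal, local or mixed. In the case of mixed polynomial growth, an elementary bound then identifies the admissible traces and shows that all of them produce classical solutions.
\end{abstract}

\maketitle
\tableofcontents

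%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\noindent\emph{Goal.}
We give a short proof of the Widder-type theorem of Gonz\'alvez, Quir\'os, Soria and Vondra\v{c}ek~\cite{GQSV} for the equation
\begin{equation}\tag{NLHE}\label{eq:heat}
  \partial_tu+\Lk u=0\quad\text{in }Q:=\Rd\times(0,T),\qquad 0<T<\infty.
\end{equation}
That theorem has three parts. Every nonnegative solution has an initial trace. The trace determines the solution through a representation formula. Every measure in a certain admissible class is the trace of a solution.

The proof is no longer for a general symmetric L\'evy operator than for the fractional Laplacian, so we take
\begin{equation}\label{eq:L}
  \Lk f(x)=-\tr(AD^2f(x))+\intr\Lambda f(x,y)\dd\nu(y),\qquad
  \Lambda f(x,y):=f(x)-\frac{f(x+y)+f(x-y)}2.
\end{equation}
Here $A$ is a constant positive semidefinite matrix, and $\nu$ is a symmetric nonnegative measure on $\Rd\setminus\{0\}$ with $\int(1\wedge|y|^2)\dd\nu(y)<\infty$. Either of them may be zero.

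Apart from basic real analysis, we only quote the L\'evy--Khintchine theorem~\cite[Theorem 8.1]{Sato}: for each $t\ge0$ there is a probability measure $p_t$ on $\Rd$ with Fourier transform $\widehat{p_t}=e^{-tm}$, where
\[
  m(\xi)=\langle A\xi,\xi\rangle+\intr(1-\cos\langle\xi,y\rangle)\dd\nu(y)
\]
is the symbol of $\Lk$. These measures are symmetric, depend continuously on $t$ in the weak topology, and satisfy $p_s*p_t=p_{s+t}$. When $p_t$ has a density, we denote it by $P_t$ and call it the heat kernel.

\medskip
\noindent\emph{The local theory.}
For $\Lk=-\Delta$, solutions with a prescribed initial datum are not unique unless some restriction is imposed. Widder~\cite{Widder} discovered that a sign condition is enough to describe them: in dimension one, a nonnegative solution is the convolution of the Gaussian kernel with a measure. Aronson~\cite{Aronson} developed the theory for uniformly parabolic equations in any dimension and identified the measure as the initial trace.

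\medskip
\noindent\emph{Nonlocal precedents.}
The fractional Laplacian was treated by Barrios, Peral, Soria and Valdinoci~\cite{BPSV}, for classical solutions that are continuous up to $t=0$, and by Bonforte, Sire and V\'azquez~\cite{BSV}, for very weak solutions with measures as data. For operators with an integrable kernel, initial traces and uniqueness under growth restrictions were studied in~\cite{BCF}. Liao and Weidner~\cite{LW} use weak Harnack inequalities to obtain a Widder theorem for measurable kernels of a fixed fractional order that need not be translation invariant. The related stationary problem, describing the nonnegative harmonic functions of an arbitrary L\'evy operator, was solved by Grzywny and Kwa\'snicki~\cite{GK} by a reduction to Deny's theorem.

The closest work is of course~\cite{GQSV}. Its proof starts from the heat kernel estimates of~\cite{BKKL}. It then constructs a weight $\phi$ comparable to $P_1$ with $|\Lk\phi|\le C\phi$, and uses Gronwall's lemma to bound weighted norms of the solution. The trace is found by compactness, and uniqueness by duality, after showing that two notions of very weak solution agree. Classical solutions need, in addition, a maximum principle. Of these steps we keep only the duality.

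\medskip
\noindent\emph{Solutions and initial traces.}
We adopt the definitions of~\cite{GQSV}. Let $\Bk:=-\partial_t+\Lk$ be the backward operator.

\begin{definition}\label{def:weak}
A function $u\in\Lloc(Q)$ is a \emph{very weak solution} of~\eqref{eq:heat} if, for every $\theta\in C_{\rm c}^\infty(Q)$, the product $u\,\Bk\theta$ is integrable in $Q$ and has integral zero.
\end{definition}

\begin{definition}\label{def:classical}
A function $u$ is a \emph{classical solution} of~\eqref{eq:heat} if $u,\partial_tu,\Lk u\in C(Q)$ and the equation holds at every point of $Q$. When $A\ne0$ we also require $u\in C^{2,1}_{x,t}(Q)$.
\end{definition}

As in~\cite{GQSV}, classical solutions will be assumed to satisfy
\begin{equation}\tag{H}\label{eq:H}
  \int_{\{|y|\le1\}}|\Lambda u(x,y,t)|\dd\nu(y)\in\Lloc(Q).
\end{equation}
This is automatic if $u\in C^{2,1}_{x,t}(Q)$.

\begin{definition}\label{def:trace}
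A Radon measure $\mu_0$ on $\Rd$ is the \emph{initial trace} of $u$ if
\[
  \esslim_{t\to0^+}\intr u(x,t)f(x)\dd x=\intr f\dd\mu_0\quad\text{for all }f\in C_{\rm c}(\Rd).
\]
\end{definition}

\noindent\emph{Kernels with mixed polynomial growth.}
The central case in~\cite{GQSV} is $\dd\nu=K\dd y$, where
\begin{gather}
  \tag{A0}\label{A0} K(y)=K(-y)>0\ \text{ a.e.},\qquad\intr(1\wedge|y|^2)K(y)\dd y<\infty,\\
  \tag{A1}\label{A1} K(y)\asymp\frac1{|y|^d\,\Phi(|y|)}\quad\text{for }y\ne0,\\
  \tag{A2}\label{A2} \lambda_1\Big(\frac Rr\Big)^{\beta_1}\le\frac{\Phi(R)}{\Phi(r)}\le\lambda_2\Big(\frac Rr\Big)^{\beta_2}\quad\text{for }0<r\le R,
\end{gather}
for some nondecreasing $\Phi:(0,\infty)\to(0,\infty)$ and constants $\lambda_1,\lambda_2>0$, $\beta_2\ge\beta_1>0$. A further hypothesis (A3), on the first two derivatives of $\Phi$, is used there to build the weight $\phi$. We will not need it.

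\medskip
\noindent\emph{Main results and organization.}
Our first theorem places no conditions on the operator.

\begin{theorem}\label{thm:general}
Let $\Lk$ be any operator of the form~\eqref{eq:L}.

\noindent{\rm(i)} A nonnegative function $u\in\Lloc(Q)$ is a very weak solution of~\eqref{eq:heat} if and only if there is a nonnegative Radon measure $\mu_0$ such that
\begin{equation}\label{eq:rep}
  u(x,t)\dd x=p_t*\mu_0\quad\text{for a.e. }t\in(0,T).
\end{equation}
In that case $\mu_0$ is the initial trace of $u$. In particular, nonnegative very weak solutions are determined by their traces.

\noindent{\rm(ii)} Every nonnegative classical solution satisfying~\eqref{eq:H} is a very weak solution.
\end{theorem}

To our knowledge this has not been stated before in such generality. Under~\eqref{A0}--\eqref{A2} it takes the following form, where $L^1_{P_1}:=L^1(\Rd,P_1\dd x)$.

\begin{theorem}\label{thm:K}
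Let $\Lk$ be given by~\eqref{eq:L} with $\dd\nu=K\dd y$ and $K$ satisfying~\eqref{A0}--\eqref{A2}.

\noindent{\rm(i)} Let $u\ge0$ be a very weak solution of~\eqref{eq:heat}, or a classical solution satisfying~\eqref{eq:H}. Then $u$ has an initial trace $\mu_0\ge0$, this measure satisfies $\intr P_1\dd\mu_0<\infty$, and
\begin{equation}\tag{RF}\label{eq:RF}
  u(x,t)=\intr P_t(x-y)\dd\mu_0(y)
\end{equation}
almost everywhere in $Q$. If $u$ is classical, the formula holds everywhere in $Q$.

\noindent{\rm(ii)} Let $\mu_0$ be a signed Radon measure with $\intr P_1\dd|\mu_0|<\infty$. Then, for every $T>0$, \eqref{eq:RF} defines a smooth function in $\li$ with initial trace $\mu_0$. It is both a very weak solution and a classical solution satisfying~\eqref{eq:H}.
\end{theorem}

For $A=0$, part (i) contains the main theorem of~\cite{GQSV}, Theorem~3.24, together with Corollary~3.10 and Theorem~3.15 there. Part (ii) contains Theorem~3.16 of that paper, and the existence statement of its Theorem~3.25 without the extra assumptions on the derivatives of $P_t$. The choice $A=I$ gives the corresponding results for mixed operators, among them~\cite[Theorem 5.19]{GQSV}.

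The idea of the proof is as follows. Let $\Gk\theta$ be the solution of $\Bk\varphi=\theta$ that vanishes near $t=T$. Formula~\eqref{eq:rep} is what one would get by using $\Gk\theta$ as a test function, but its support is not compact. We truncate it in two ways. Composing it with a convex function produces an error with a sign, and gives
\[
  \intQ u\,\Gk g\le T\intQ u\,g\quad\text{for }g\ge0.
\]
Multiplying it by a spatial cutoff produces an error with no sign. However, derivatives and translations commute with $\Gk$. Hence this error is bounded by $\Gk g$, for a function $g$ that is integrable against $u$ by the very definition of solution. Thus the first truncation provides the dominating function for the second, and the size of $p_t$ plays no role.

The individual ingredients are known. Duality with a spatial cutoff is the method of~\cite{BPSV,GQSV}. The inequality above is an integrated form of the bound $p_t*u(\cdot,s)\le u(\cdot,s+t)$, which goes back to~\cite{Widder}. In~\cite[Lemma 3.21 and Corollary 3.23]{GQSV} that bound is proved for classical solutions by the maximum principle, and is used to obtain integrability against $P_1$. We derive it from the convexity inequality of Kato~\cite{Kato} and C\'ordoba and C\'ordoba~\cite{CC}. Invariance under a group was exploited for the local problem, in a different way, by Kor\'anyi and Taylor~\cite{KT}. What is new here is the use of the inequality to dominate the cutoff error directly.

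Section~\ref{sec:backward} collects elementary facts about $\Gk$ and $\Bk$. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}. In Section~\ref{sec:K} we deduce Theorem~\ref{thm:K}, and we explain how to cover the anisotropic operators and the sign-changing solutions considered in~\cite{GQSV}.

\medskip
\noindent\emph{Notation.}
We write $Q_0=\Rd\times[0,T)$, $\Dk=C_{\rm c}^\infty(Q)$, $\Dk_0=C_{\rm c}^\infty(Q_0)$ and $\Dk^+=\{\theta\in\Dk:\theta\ge0\}$. Convolutions are taken in the space variable, and $\intQ$ denotes integration with respect to $\dd x\dd t$. We fix a radially nonincreasing $\psi\in C_{\rm c}^\infty(\Rd)$ that equals $1$ on the unit ball, and set $\psi_R(x)=\psi(x/R)$. The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The backward equation}\label{sec:backward}

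Throughout this section and the next one, $\Lk$ is any operator of the form~\eqref{eq:L}.

\subsection{The Green operator}
For a Borel function $g$ on $Q$, either bounded or nonnegative, we put
\[
  \Gk g(x,t)=\int_0^{T-t}\big(p_s*g(\cdot,t+s)\big)(x)\dd s,\qquad(x,t)\in Q_0.
\]
The operator $\Gk$ preserves order and commutes with spatial translations.

\begin{lemma}\label{lem:green}
Let $\zeta\in\Dk_0$. Then $\Gk\zeta$ is smooth, and $\partial(\Gk\zeta)=\Gk(\partial\zeta)$ for every derivative $\partial$ in $x$ and $t$. It vanishes for $t$ near $T$, and tends to $0$ as $|x|\to\infty$ uniformly in $t$. Moreover,
\begin{equation}\label{eq:inverse}
  \Bk\Gk\zeta=\Gk\Bk\zeta=\zeta.
\end{equation}
\end{lemma}

\begin{proof}
Extend $\zeta$ by zero for $t\ge T$. Then $\Gk\zeta(x,t)=\int_0^T\intr\zeta(x-y,t+s)\dd p_s(y)\dd s$, and we may differentiate under the integral sign. If $\zeta$ is supported in $B_r(0)\times[0,\tau]$, then $\Gk\zeta=0$ for $t\ge\tau$, and
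\[
  |\Gk\zeta(x,t)|\le\|\zeta\|_\infty\int_0^Tp_s(B_r(x))\dd s\to0\quad\text{as }|x|\to\infty.
\]
Since $|\Lambda\zeta|\le C(1\wedge|y|^2)$, Fubini's theorem gives $\Bk\Gk\zeta=\Gk\Bk\zeta$. Finally, the Fourier transform in $x$ shows that $\frac{\rm d}{{\rm d}s}\,p_s*\zeta(\cdot,t+s)=-p_s*\Bk\zeta(\cdot,t+s)$. Integrating over $0<s<T-t$ we get $\Gk\Bk\zeta=\zeta$.
\end{proof}

\subsection{A majorant for the operator}
Let $J$ be the restriction of $\nu$ to $\{|y|>1\}$, a finite symmetric measure, and let $\kappa$ be its mass. Then
\begin{equation}\label{eq:split}
  \Lk f=\Lk_1f+\kappa f-J*f,
\end{equation}
where $\Lk_1$ is the operator~\eqref{eq:L} with $\nu$ restricted to $\{|y|\le1\}$. For a smooth function $\zeta$ on $Q_0$, bounded together with its derivatives, we define
\[
  [\zeta](x,t)=\max_{|z|\le1}\big(|\zeta|+|\partial_t\zeta|+|\nabla\zeta|+|D^2\zeta|\big)(x+z,t),\qquad
  M\zeta=[\zeta]+J*[\zeta].
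\]
Both functions are continuous and bounded. If $\zeta$ belongs to $\Dk$ or $\Dk_0$, then $[\zeta]$ has compact support in $Q$ or $Q_0$, respectively. By Taylor's formula, $|\Lambda\zeta|\le C|y|^2[\zeta]$ for $|y|\le1$. Hence~\eqref{eq:split} yields
\begin{equation}\label{eq:taylor}
  |\Bk\zeta+J*\zeta|\le C[\zeta].
\end{equation}

\begin{lemma}\label{lem:M}
Let $\zeta$ be as above, $\theta\in\Dk$ and $R\ge1$. With $C$ depending only on $\Lk$ and $\psi$:
\begin{itemize}
\item[\rm(i)] $|\zeta|+|\Bk\zeta|+\intr|\Lambda\zeta|\dd\nu\le CM\zeta$ and $M(\psi_R\zeta)\le CM\zeta$;
\item[\rm(ii)] $M\Gk\theta\le\Gk M\theta$;
\item[\rm(iii)] there is $\eta\in\Dk$ such that $M\theta\le-\Bk\eta+C[\eta]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first bound follows from~\eqref{eq:taylor}, the above estimate for $\Lambda\zeta$, and $|\zeta|\le[\zeta]$. The second follows from the product rule.

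\noindent(ii) Since $\Gk$ preserves order and commutes with derivatives and translations, $[\Gk\theta]\le\Gk[\theta]$. By Tonelli's theorem, $\Gk$ also commutes with convolution by $J$.

\noindent(iii) Choose $\eta\in\Dk$ with $\eta\ge[\theta]$. Then $M\theta\le\eta+J*\eta\le-\Bk\eta+C[\eta]$, by~\eqref{eq:taylor}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General L\'evy operators}\label{sec:general}

We now prove Theorem~\ref{thm:general}. Part (i) is the combination of Propositions~\ref{prop:trace}, \ref{prop:rep} and~\ref{prop:exist}, and part (ii) is contained in Proposition~\ref{prop:classical}.

\subsection{Very weak solutions}

\subsubsection{An integrability estimate}
We begin with the convex truncation.

\begin{lemma}\label{lem:key}
Let $u$ be a nonnegative very weak solution. For every continuous $g\ge0$ on $Q$,
\[
  \intQ u\,\Gk g\le T\intQ u\,g.
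\]
\end{lemma}

\begin{proof}
The function $g$ is the limit of a nondecreasing sequence in $\Dk^+$. By monotone convergence we may therefore assume that $g\in\Dk^+$. Let $\varphi=\Gk g\ge0$.

Fix a smooth convex function $F$ with $F=0$ on $(-\infty,1]$ and $F'=1$ on $[2,\infty)$, and set $F_n(r)=F(nr)/n$. For $r>0$ we have $0\le F_n(r)\le r$ and $0\le F_n'(r)\le1$, while $F_n(r)\to r$ and $F_n'(r)\to1$ as $n\to\infty$. By convexity, $\Lambda(F_n(\varphi))\le F_n'(\varphi)\Lambda\varphi$ and $D^2(F_n(\varphi))\ge F_n'(\varphi)D^2\varphi$. Hence, using~\eqref{eq:inverse},
\[
  \Bk(F_n(\varphi))\le F_n'(\varphi)\,\Bk\varphi=F_n'(\varphi)\,g\le g.
\]
The function $F_n(t)F_n(\varphi(x,t))$ is supported in $\{t\ge1/n,\ \varphi\ge1/n\}$, which is a compact subset of $Q$ by Lemma~\ref{lem:green}. Using it as a test function, and recalling that $u\ge0$, we obtain
\[
  \intQ u\,F_n'(t)F_n(\varphi)=\intQ u\,F_n(t)\,\Bk(F_n(\varphi))\le T\intQ u\,g.
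\]
We conclude by Fatou's lemma.
\end{proof}

\begin{corollary}\label{cor:int}
Let $u$ be a nonnegative very weak solution. Then
\[
  \intQ u\,M\Gk\theta<\infty\quad\text{for all }\theta\in\Dk,\qquad
  \intQ u\,M\zeta<\infty\quad\text{for all }\zeta\in\Dk_0.
\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem:M}\,(iii) and Definition~\ref{def:weak} give $\intQ u\,M\theta<\infty$. The first claim then follows from Lemma~\ref{lem:M}\,(ii) and Lemma~\ref{lem:key} with $g=M\theta$.

For the second, take $\theta_n\in\Dk^+$ increasing to $1$ in $Q$. The continuous functions $\Gk\theta_n$ increase to $T-t>0$, so one of them is positive on the compact support of $[\zeta]$. Hence $[\zeta]\le\Gk\theta$ for some $\theta\in\Dk^+$, and therefore $M\zeta\le M\Gk\theta$.
\end{proof}

\subsubsection{The initial trace}
Corollary~\ref{cor:int} gives integrability up to $t=0$. The trace then comes from the fundamental theorem of calculus.

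\begin{proposition}\label{prop:trace}
Every nonnegative very weak solution $u$ has an initial trace $\mu_0\ge0$, and
\begin{equation}\label{eq:cauchy}
  \intQ u\,\Bk\zeta=\intr\zeta(\cdot,0)\dd\mu_0\quad\text{for all }\zeta\in\Dk_0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\zeta\in\Dk_0$. By Corollary~\ref{cor:int} and Lemma~\ref{lem:M}\,(i), the functions $h(t)=\intr u\,\zeta\dd x$ and $k(t)=\intr u\,\Bk\zeta\dd x$ are integrable on $(0,T)$. Testing the equation with $\chi(t)\zeta$, $\chi\in C_{\rm c}^\infty((0,T))$, shows that $h'=-k$ in the sense of distributions. Since $h$ vanishes near $T$, we have $h(t)=\int_t^Tk$ for a.e.\ $t$, whence
\begin{equation}\label{eq:limit}
  \esslim_{t\to0^+}\intr u(x,t)\zeta(x,t)\dd x=\intQ u\,\Bk\zeta.
\end{equation}

Given $f\in C_{\rm c}^\infty(\Rd)$, take $\zeta$ equal to $f$ for $t\le T/2$. We find that $\intr u(x,t)f(x)\dd x$ has a finite essential limit as $t\to0^+$. This limit is a nonnegative linear functional of $f$, so it is given by a Radon measure $\mu_0\ge0$. Taking $f=\psi_R$, we also see that the integral of $u(\cdot,t)$ over any ball is essentially bounded near $t=0$. This bound extends the convergence to all $f\in C_{\rm c}(\Rd)$, by uniform approximation. It also allows us to replace $\zeta(x,t)$ by $\zeta(x,0)$ on the left of~\eqref{eq:limit}, which gives~\eqref{eq:cauchy}.
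\end{proof}

\subsubsection{Representation and uniqueness}
Let $\mu_0\ge0$ be a Radon measure and $g\ge0$ a Borel function. By Tonelli's theorem and the symmetry of $p_t$, the integral of $g$ with respect to the measure $\dd(p_t*\mu_0)(x)\dd t$ is $\intr\Gk g(\cdot,0)\dd\mu_0$. Therefore, for a nonnegative $u\in\Lloc(Q)$, formula~\eqref{eq:rep} is equivalent to
\begin{equation}\label{eq:dual}
  \intQ u\,g=\intr\Gk g(\cdot,0)\dd\mu_0\quad\text{for all Borel }g\ge0.
\end{equation}
(To recover~\eqref{eq:rep}, take $g=\chi(t)\mathbf 1_E(x)$, with $E$ running over the boxes with rational vertices.) It suffices to check~\eqref{eq:dual} for $g\in\Dk^+$, since these functions determine a Radon measure on $Q$. We do so with the spatial truncation.

\begin{proposition}\label{prop:rep}
A nonnegative very weak solution $u$ with initial trace $\mu_0$ satisfies~\eqref{eq:rep}.
\end{proposition}

\begin{proof}
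Let $g\in\Dk^+$ and $\varphi=\Gk g$. Since $\psi_R\varphi\in\Dk_0$, identity~\eqref{eq:cauchy} gives
\[
  \intQ u\,\Bk(\psi_R\varphi)=\intr\psi_R\,\varphi(\cdot,0)\dd\mu_0.
\]
As $R\to\infty$, the right-hand side tends to $\intr\varphi(\cdot,0)\dd\mu_0$ by monotone convergence. On the left, if $R>|x|+1$, then~\eqref{eq:split} and~\eqref{eq:inverse} yield
\[
  \Bk(\psi_R\varphi)(x,t)=g(x,t)+J*\big((1-\psi_R)\varphi\big)(x,t),
\]
which tends to $g(x,t)$. Moreover, $|\Bk(\psi_R\varphi)|\le CM\Gk g$ by Lemma~\ref{lem:M}\,(i), and $u\,M\Gk g$ is integrable by Corollary~\ref{cor:int}. Dominated convergence gives~\eqref{eq:dual}.
\end{proof}

\subsubsection{Existence}
The converse uses the other identity in~\eqref{eq:inverse}.

\begin{proposition}\label{prop:exist}
If $u\in\Lloc(Q)$ satisfies~\eqref{eq:rep} for a Radon measure $\mu_0\ge0$, then $u$ is a very weak solution with initial trace $\mu_0$.
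\end{proposition}

\begin{proof}
Let $\theta\in\Dk$, and let $\eta$ be as in Lemma~\ref{lem:M}\,(iii). Then $\Gk M\theta\le-\eta+C\Gk[\eta]$ by~\eqref{eq:inverse}, and $\eta(\cdot,0)=0$. Hence~\eqref{eq:dual} gives $\intQ u\,M\theta\le C\intQ u\,[\eta]<\infty$, so $u\,\Bk\theta$ is integrable.

Whenever $\zeta\in\Dk_0$ and $u\,\Bk\zeta$ is integrable, we may apply~\eqref{eq:dual} to the positive and negative parts of $\Bk\zeta$. We get
\[
  \intQ u\,\Bk\zeta=\intr\Gk\Bk\zeta(\cdot,0)\dd\mu_0=\intr\zeta(\cdot,0)\dd\mu_0.
\]
Taking $\zeta=\theta\in\Dk$, we see that $u$ is a very weak solution. By Corollary~\ref{cor:int}, the identity then holds for all $\zeta\in\Dk_0$. Comparing it with~\eqref{eq:cauchy}, we conclude that the trace of $u$ is $\mu_0$.
\end{proof}

\subsection{Classical solutions}
For a nonnegative function, the integrability at infinity required in Definition~\ref{def:weak} can be read off from~\eqref{eq:split}.

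\begin{proposition}\label{prop:classical}
Let $u\ge0$ have the regularity required in Definition~\ref{def:classical} and satisfy~\eqref{eq:H}. Then $u$ is a classical solution if and only if it is a very weak solution.
\end{proposition}

\begin{proof}
By~\eqref{eq:H} we have $\Lk_1u\in\Lloc(Q)$. Hence $J*u=\Lk_1u+\kappa u-\Lk u\in\Lloc(Q)$. Since $u\ge0$, it follows that $\intr|\Lambda u|\dd\nu\in\Lloc(Q)$, and that
\[
  \intQ u\,M\theta=\intQ(u+J*u)\,[\theta]<\infty\quad\text{for all }\theta\in\Dk.
\]
In view of Lemma~\ref{lem:M}\,(i), $u\,\Bk\theta$ is integrable in $Q$, and both $\theta\,\Lambda u$ and $u\,\Lambda\theta$ are integrable with respect to $\dd\nu(y)\dd x\dd t$. For each fixed $y$, a change of variables gives $\intQ\theta\,\Lambda u=\intQ u\,\Lambda\theta$. We integrate this in $y$ using Fubini's theorem, and integrate the local terms by parts. The result is
\[
  \intQ(\partial_tu+\Lk u)\,\theta=\intQ u\,\Bk\theta\quad\text{for all }\theta\in\Dk.
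\]
As $\partial_tu+\Lk u$ is continuous, the equivalence follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Operators with mixed polynomial growth}\label{sec:K}

Let now $\dd\nu=K\dd y$, with $K$ satisfying~\eqref{A0}--\eqref{A2}. It remains to decide when $p_t*\mu_0$ is locally finite, and to show that it then has a regular density.

\subsection{The heat kernel}
A crude bound is enough. Much sharper ones are known~\cite{BKKL}, and the argument below, which separates small and large jumps, is standard; see for instance~\cite{KS}. We include it so that nothing depends on those works. Let
\[
  w(x)=\frac1{(1+|x|)^d\,\Phi(1+|x|)}.
\]

\begin{proposition}\label{prop:kernel}
We have $J*w\le Cw$. The measures $p_t$, $t>0$, have densities $P_t(x)$ that are smooth in $(x,t)$. For every compact set $S\subset\Rd\times(0,\infty)$ and every derivative $\partial$ in $x$ and $t$,
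\begin{equation}\label{eq:kernel}
  P_t(x-y)\asymp w(y),\qquad|\partial P_t(x-y)|\le Cw(y)\qquad\text{for }(x,t)\in S,\ y\in\Rd.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The weight.} The function $w$ is radially nonincreasing, and~\eqref{A2} gives
\[
  c(1+|x|)^{-d-\beta_2}\le w(x)\le C(1+|x|)^{-d-\beta_1}.
\]
Also by~\eqref{A2}, $w(y/2)\asymp w(y)$, and $w(x-y)\asymp w(y)$ for $x$ in a bounded set. In particular, it suffices to prove~\eqref{eq:kernel} for $x=0$.

\emph{Large jumps.} By~\eqref{A1} and~\eqref{A2}, the density of $J$ is comparable to $w\mathbf 1_{\{|y|>1\}}$. Since $|y|\ge|x|/2$ or $|x-y|\ge|x|/2$, we have $w*w(x)\le2\|w\|_{L^1}w(x/2)$. Hence $J*w\le C_0w$ for some constant $C_0$. On the other hand, the set $\{y:1<|y|<3,\ |x-y|>1\}$ has measure at least $|B_1(0)|$, and on it $w(y)w(x-y)\ge cw(x)$. Thus $J*J\ge cw$.

\emph{Small jumps.} The symbol $m_1$ of $\Lk_1$ is smooth, and each of its derivatives is $O(1+|\xi|^2)$. If $|\xi|\ge1$ and $|y|\le1/|\xi|$, then $K(y)\ge c|\xi|^d/\Phi(1/|\xi|)$. Therefore
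\[
  m_1(\xi)\ge\frac{c}{\Phi(1/|\xi|)}\int_{\{|z|\le1\}}(1-\cos z_1)\dd z\ge c|\xi|^{\beta_1}\quad\text{for }|\xi|\ge1.
\]
It follows that $t\mapsto e^{-tm_1}$, $t>0$, is a smooth curve in the Schwartz class. So is its inverse Fourier transform $q_t$, which is nonnegative because it is the heat kernel of $\Lk_1$. In particular, $q_t$ and each of its derivatives are bounded by $Cw$, locally uniformly in $t>0$.

\emph{Conclusion.} Since $m=m_1+\kappa-\widehat J$, the measure $p_t$ has density
\[
  P_t=e^{-\kappa t}\sum_{n=0}^\infty\frac{t^n}{n!}\,J^{*n}*q_t.
\]
As $J^{*n}*w\le C_0^nw$, the series can be differentiated term by term, and the upper bounds follow. Keeping only the term $n=2$, we get $P_t\ge c\,w*q_t\ge c\,w\int_{B_1(0)}q_t$, locally uniformly in $t>0$. The last integral is continuous in $t$, and it is positive because $q_t(0)=(2\pi)^{-d}\intr e^{-tm_1}>0$.
\end{proof}

\subsection{Very weak and classical solutions}

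\begin{proof}[Proof of Theorem~\ref{thm:K}]
Given a Radon measure $\mu_0\ge0$, let $U$ be the right-hand side of~\eqref{eq:RF}, so that $p_t*\mu_0=U(x,t)\dd x$. By~\eqref{eq:kernel}, $U\asymp\intr w\dd\mu_0\asymp\intr P_1\dd\mu_0$ on compact subsets of $Q$. Thus $U\in\Lloc(Q)$ if and only if $\intr P_1\dd\mu_0<\infty$. In that case $U$ is smooth, by~\eqref{eq:kernel} and dominated convergence.

\noindent(i) By Theorem~\ref{thm:general}, $u$ has a trace $\mu_0\ge0$ and $u=U$ almost everywhere. Hence $\intr P_1\dd\mu_0<\infty$ and $U$ is continuous. If $u$ is continuous too, then $u=U$ everywhere.

\noindent(ii) By linearity we may assume that $\mu_0\ge0$. Then $U$ is a very weak solution with trace $\mu_0$, by Theorem~\ref{thm:general}. Since $U$ is smooth, it satisfies~\eqref{eq:H} and $\Lk_1U$ is continuous. The function
\[
  J*U(x,t)=\intr\intr P_t(x-y-z)\dd J(z)\dd\mu_0(y)
\]
is continuous as well, because the integrand is locally dominated by $Cw(y+z)$ and $J*w\le Cw$. Hence $\Lk U$ is continuous, and $U$ is a classical solution by Proposition~\ref{prop:classical}. Finally, for $0<t<T$,
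\[
  \intr U(x,t)P_1(x)\dd x=\intr P_{1+t}\dd\mu_0\le C\intr P_1\dd\mu_0.\qedhere
\]
\end{proof}

\subsection{Other operators and solutions with sign changes}

\begin{remark}
The proof of Theorem~\ref{thm:K}\,(i) needs only that the heat kernel be continuous in $(x,t)$, and that $P_t(x-y)\asymp P_1(y)$ for $(x,t)$ in compact sets. Both properties follow from the hypotheses of~\cite[Theorem 4.20]{GQSV}, which include continuity, the comparability of $P_t$ at different times, and that of $P_1$ with its translates. So that theorem is covered too.

Consider in particular an anisotropic sum $\Lk=\sum_j\Lk^j$ on $\Rd=\mathbb R^{d_1}\times\dots\times\mathbb R^{d_\ell}$, where $\Lk^j$ acts on $\mathbb R^{d_j}$ and has a kernel satisfying~\eqref{A0}--\eqref{A2}. Its heat kernel is the product of those of the $\Lk^j$. Hence Proposition~\ref{prop:kernel} holds with $w(x)=\prod_jw_j(x_j)$, where $w_j$ is the weight of $\Lk^j$, and both parts of Theorem~\ref{thm:K} remain true.
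\end{remark}

\begin{remark}
Under the assumptions of Theorem~\ref{thm:K} we also recover uniqueness for very weak solutions of any sign in $\li$, which is~\cite[Corollary 3.6]{GQSV}. Let $u$ be such a solution with trace zero. From $w\asymp P_1$ and $p_s*P_1=P_{1+s}$ we get $\Gk w\le Cw$. Together with $J*w\le Cw$, this gives $M\Gk\theta+M\zeta\le Cw$ for each $\theta\in\Dk$ and $\zeta\in\Dk_0$. Thus the conclusion of Corollary~\ref{cor:int} holds for $|u|$, and~\eqref{eq:limit} follows as before. The integrals of $|u(\cdot,t)|$ over balls are essentially bounded, so~\eqref{eq:cauchy} holds with $\mu_0=0$. The proof of Proposition~\ref{prop:rep} then yields $\intQ u\,g=0$ for all $g\in\Dk^+$, that is, $u=0$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
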